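\documentclass[preprint,aps,prd]{revtex4-1}
\usepackage{amssymb,amsmath,slashed}
\def\pd{\partial}
\def\mc{\mathcal}
\def\bA{\mathbf{A}}
\def\bF{\mathbf{F}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\bT{\mathbf{T}}
\def\bn{\mathbf{n}}
\def\bphi{\boldsymbol{\phi}}
\begin{document}

\title{Non-abelian supersymmetric flows and black holes from $N=5$ gauged supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct supersymmetric solutions with non-abelian gauge fields in four-dimensional $N=5$, $SO(5)$ gauged supergravity. With an $SO(2)$ twist on a surface $\Sigma$ and static magnetic fields in the commuting $SO(3)$, the BPS conditions are solved by a system of Bogomolny type on $\mathbb{R}\times\Sigma$. For translation invariant fields this system becomes Nahm's equations and one linear equation. We find in closed form all its flows out of the $N=5$ vacuum along which the scalars stay bounded. One of them ends at a new supersymmetric Lifshitz solution with dynamical exponent $z=\sqrt5$, and the others return to $AdS_4$. By contrast, all Poincar\'e invariant BPS flows of the full ten-scalar theory are shown to be singular and to form one explicit family. For $\Sigma$ of genus at least two, we prove that the known black hole with a running scalar lies in families of BPS black holes with $SO(3)$ Yang--Mills hair. These families have arbitrarily many parameters, and their horizons can have any prescribed finite order of differentiability. All the solutions uplift to M-theory.
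\end{abstract}
\maketitle

\section{Introduction}
Gauged supergravities obtained by consistent truncation supply many of the explicit backgrounds used in the AdS/CFT correspondence \cite{maldacena}. Their supersymmetric solutions obey first-order equations and can sometimes be found exactly. Although the gauge groups are usually non-abelian, most exact solutions use only commuting gauge fields.

In this paper we consider the $N=5$ theory with $SO(5)$ gauge group \cite{dWN5}. It is a truncation of the maximal $SO(8)$ theory, so its solutions uplift to eleven dimensions on $S^7$ \cite{S7}. Its supersymmetric solutions were studied by Karndumri and Maneerat \cite{KM}. They found RG flows, all singular in the IR, Janus solutions, and an analytic black hole with a running scalar and an $AdS_2\times H^2$ horizon. The gauge fields in these solutions are zero or abelian. The $SO(2)$ used to twist the black hole commutes with an $SO(3)\subset SO(5)$, and we will turn on all the gauge fields of this $SO(3)$.

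We first study RG flows. We show that every Poincar\'e invariant BPS flow is singular, without assuming any residual symmetry or spinor projector. With non-commuting gauge fields, on the other hand, we obtain an exact flow from the $N=5$ vacuum to a supersymmetric Lifshitz geometry \cite{KLM} with $z=\sqrt5$. The four-dimensional supersymmetric Lifshitz solutions of string and M-theory known to us have $z=2$ \cite{DG,CF}. The same value was found for the abelian $N=2$ gaugings solved in \cite{HPZ}, where possible obstacles to supersymmetric flows between $AdS_4$ and Lifshitz were pointed out. Other exponents occur in the non-supersymmetric solutions of \cite{GPTZ}, in solutions of maximal supergravities with massive abelian vectors \cite{LL}, and in Einstein--Yang--Mills theory \cite{Dev}. As far as we know, ours is the first supersymmetric flow in M-theory from $AdS_4$ to a four-dimensional Lifshitz fixed point. We also find exact flows that return to $AdS_4$. Such ``boomerang'' flows are known for spatially modulated scalars \cite{DGRS}, including an exact supersymmetric example \cite{GR}. Constant non-abelian sources in ABJM theory have recently been studied at finite temperature in \cite{HZ}.

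We then study black holes. BPS black holes with Yang--Mills fields are known in asymptotically flat space \cite{HMOV}, and non-abelian solutions with gauged $SU(2)$ R-symmetry were constructed in \cite{OS}. The BPS $AdS_4$ black holes we are aware of, such as those of \cite{CK,KM}, are abelian. Their inhomogeneous abelian deformations were analyzed in \cite{BGP} by linearization and asymptotic expansion, following \cite{ABBR}. We prove that the black hole of \cite{KM} has non-abelian deformations that solve the full nonlinear equations.

Our starting point is the local description of timelike supersymmetric solutions of $N=2$ supergravity in \cite{CKMZ,MO}. The first-order conditions \eqref{cond} below are a special case of those in \cite{MO}. What is new is their reduction to \eqref{BPS1}--\eqref{BPS2} and the solutions obtained from it.

Section \ref{sugra} describes the relevant sector of the theory and derives the BPS equations. RG flows are treated in section \ref{flows} and black holes in section \ref{BH}. Section \ref{concl} contains conclusions and open questions.

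\section{$N=5$ gauged supergravity with $SO(5)$ gauge group}\label{sugra}
We use the notation of section II of \cite{KM} and set $\sqrt2g=1$, so that the $N=5$ vacuum has unit radius. The bosonic fields are the metric, ten vectors $A^{ij}$ and five complex scalars $\phi^i=(\phi_i)^*$ with $|\phi|<1$, which parametrize $SU(5,1)/U(5)$. The scalars enter through the vielbein $P^i_\mu$, the functions
\begin{equation}
e_1=(1-|\phi|^2)^{-1/2},\qquad e_2=(1-e_1)/|\phi|^2,
\end{equation}
and the fermion shifts $S^{ij}$, ${N_l}^{ijk}$ and $N^i$. The gravitino shift is
\begin{equation}
S^{ij}=e_1\delta^{ij}+\tfrac12e_2^2\left[|\phi|^2(\phi^i\phi_j+\phi_i\phi^j)-2\phi_n\phi_n\,\phi^i\phi^j\right].\label{S}
\end{equation}

\subsection{The $SO(2)\times SO(3)$ sector}
The fields that are even under $\textrm{diag}(1,1,-1,-1,-1)\in U(5)$ form a consistent truncation. It is $N=2$ supergravity with three vector multiplets and gauge group $SO(2)\times SO(3)$. Its supersymmetry parameters are $\epsilon^{1,2}$, and its bosons are the metric and
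\begin{equation}
A^0=gA^{12},\qquad \bA=g(A^{45},A^{53},A^{34}),\qquad \bphi=(\phi^3,\phi^4,\phi^5).
\end{equation}
Boldface denotes $SO(3)$ triplets, with basis $\bn_1,\bn_2,\bn_3$, covariant derivative $D=d+\bA\times{}$ and field strength $\bF=d\bA+\frac12\bA\times\bA$.

We consider static, purely magnetic configurations with real $\bphi$. Define
\begin{equation}
A^\Lambda=(A^0,\bA),\qquad X^\Lambda=e_1(1,\bphi),\qquad X_\Lambda X^\Lambda=-1,
\end{equation}
where indices are lowered with $\eta=\textrm{diag}(-1,1,1,1)$. The gauge kinetic matrix of \cite{dWN5,KM} is $K=(1-M)(1+M)^{-1}$, where $M(F^0,\bF)=(\bphi\cdot\bF,\bphi F^0)$. This gives $K_{\Lambda\Sigma}=\eta_{\Lambda\Sigma}+2X_\Lambda X_\Sigma$ and
\begin{equation}
e^{-1}\mc L=\tfrac12R-D_\mu X_\Lambda D^\mu X^\Lambda-\tfrac12K_{\Lambda\Sigma}F^\Lambda_{\mu\nu}F^{\Sigma\mu\nu}+1+2(X^0)^2.\label{L}
\end{equation}

For real scalars $S^{ij}=e_1\delta^{ij}$ and ${N_l}^{ijk}=e_1\epsilon^{ijklm}\phi_m$. The dressed field strengths are the graviphoton $T=-X_\Lambda F^\Lambda$ and the part of $F^\Lambda$ orthogonal to $X^\Lambda$. Combine $\epsilon^{1,2}$ into a Dirac spinor $\epsilon$, and write $\slashed F=\frac12F_{\mu\nu}\gamma^{\mu\nu}$. The supersymmetry conditions are then
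\begin{align}
\left(\nabla_\mu-iA^0_\mu+\tfrac12X^0\gamma_\mu+\tfrac i2\slashed T\gamma_\mu\right)\epsilon&=0,\label{KSE1}\\
(\delta^\Lambda_\Sigma+X^\Lambda X_\Sigma)\left(\slashed DX^\Sigma-i\slashed F^\Sigma+\delta^\Sigma_0\right)\epsilon&=0.\label{KSE2}
\end{align}
Sign conventions for the field strength terms vary in the literature. With ours, \eqref{KSE1} at $\bphi=0$ is the standard equation of minimal gauged supergravity, and for abelian fields the two equations reproduce the magnetic BPS equations of \cite{KM}. Checks that use only \eqref{L} are given below.

\subsection{BPS equations for static solutions}
Let $\Sigma$ be a surface of constant curvature $\kappa$, with Laplacian $\Delta$ and orthonormal frame $\theta^1,\theta^2$. Its connection satisfies $d\theta^1=-\omega\wedge\theta^2$, $d\theta^2=\omega\wedge\theta^1$ and $d\omega=\kappa\,\theta^1\wedge\theta^2$. We take
\begin{equation}
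ds^2=-e^{2U}dt^2+e^{-2U}ds_3^2,\qquad ds_3^2=e^{2\Phi}ds^2(\Sigma)+d\rho^2,
\end{equation}
with $A^\Lambda_t=0$. All fields may depend on the three spatial coordinates. In terms of $I^\Lambda=e^{-U}X^\Lambda$, we impose
\begin{equation}
\begin{gathered}
\pd_\rho\Phi=2I^0,\qquad A^0=\tfrac12\left(\omega+\pd_2\Phi\,\theta^1-\pd_1\Phi\,\theta^2\right),\\
*_3F^\Lambda=DI^\Lambda+\left(2I^0I^\Lambda-e^{-2U}\delta^\Lambda_0\right)d\rho.
\end{gathered}\label{cond}
\end{equation}
The second condition is the twist. It says that $2A^0$ is the $12$ component of the spin connection of $ds_3^2$ in the oriented frame $(e^\Phi\theta^1,e^\Phi\theta^2,d\rho)$.

We now verify that
\begin{equation}
\epsilon=e^{U/2}\epsilon_0,\qquad \gamma_{\hat3}\epsilon_0=-\epsilon_0,\qquad \gamma_{\hat1\hat2}\epsilon_0=i\epsilon_0,\label{spinor}
\end{equation}
with constant $\epsilon_0$, is a Killing spinor. Let $m,n=\hat1,\hat2,\hat3$ be frame indices of the four-dimensional metric, and $B^\Lambda_m=\frac12\epsilon_{mnp}F^\Lambda_{np}$. The last condition in \eqref{cond} reads
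\begin{equation}
B^\Lambda_m=D_mX^\Lambda-X^\Lambda\pd_mU+(2X^0X^\Lambda-\delta^\Lambda_0)\delta^{\hat3}_m,\label{B}
\end{equation}
so the magnetic field of $T$ is $B_m=-\pd_mU+X^0\delta^{\hat3}_m$. We have $\slashed F^\Lambda=\gamma_{\hat1\hat2\hat3}\gamma_mB^\Lambda_m$ and $i\gamma_{\hat1\hat2\hat3}\epsilon=\epsilon$. The second bracket in \eqref{KSE2} therefore acts on $\epsilon$ as
\[
(D_mX^\Sigma-B^\Sigma_m-\delta^\Sigma_0\delta^{\hat3}_m)\gamma_m .
\]
By \eqref{B} this is proportional to $X^\Sigma$, so \eqref{KSE2} holds.

The time component of \eqref{KSE1} is
\begin{equation}
\tfrac12\gamma_{\hat0}\left[(\pd_mU+B_m)\gamma_m+X^0\right]\epsilon=\tfrac12X^0\gamma_{\hat0}(1+\gamma_{\hat3})\epsilon=0.
\end{equation}
In the spatial components, $\nabla_m=\nabla^{(3)}_m-\frac12\gamma_{mn}\pd_nU$, where $\nabla^{(3)}$ is the connection of $ds^2_3$. The graviphoton contributes $\frac12B_n\gamma_n\gamma_m\epsilon$. The derivatives of $U$ cancel, and we are left with
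\begin{equation}
\left[\nabla^{(3)}_m-iA^0_m+\tfrac12X^0(1+\gamma_{\hat3})\gamma_m\right]\epsilon_0=0.
\end{equation}
The twist cancels the $12$ component of the spin connection. For $m=\hat3$ nothing else remains. For $m=\hat1,\hat2$ the remainder is $(X^0-\frac12e^U\pd_\rho\Phi)\gamma_m\epsilon_0$, which vanishes by \eqref{cond}. Thus at least two real supercharges are preserved.

For the field equations we use the following result from section 2 of \cite{MO}. In gauged $N=2$ supergravity, a configuration with a Killing spinor whose vector bilinear is timelike solves all field equations if it satisfies the Bianchi identities and the time components of the Yang--Mills equations. The projectors \eqref{spinor} make the bilinear proportional to $\pd_t$. The Bianchi identities hold because we work with potentials. The time components are trivial because there is no electric field, no charge density and, for real scalars, no $F\wedge F$ coupling. Hence \eqref{cond} implies all the field equations.

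The spatial Yang--Mills equations provide a direct check. From \eqref{cond},
\[
e^{2U}K_{\Lambda\Sigma}*_3F^\Sigma=D(e^UX_\Lambda)+\delta^0_\Lambda d\rho .
\]
The covariant curl of this is zero for $\Lambda=0$ and equals $D\mathbf X\times\mathbf X$ for the triplet, as \eqref{L} requires.

It remains to simplify \eqref{cond}. For $\Lambda=0$, the components of the last condition along $\Sigma$ follow from the first two conditions. Since $e^{-2U}=(I^0)^2-|\mathbf I|^2$, its $\rho$ component is
\begin{equation}
\Delta\Phi+e^{2\Phi}\left(\pd_\rho^2\Phi+\tfrac12(\pd_\rho\Phi)^2+2|\mathbf I|^2\right)=\kappa.
\end{equation}
Choose any positive function $\chi(\tau)$, and change variables by
\begin{equation}
d\rho=-\chi^{-2}d\tau,\qquad \Phi=v-2\ln\chi,\qquad I^\Lambda=\chi^2Y^\Lambda.
\end{equation}
Let a dot denote $\pd_\tau$, and let $*$ be the Hodge star of $ds^2(\Sigma)+d\tau^2$ with orientation $(\theta^1,\theta^2,d\tau)$. The BPS equations become
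\begin{align}
\Delta v+e^{2v}\left(\ddot v+\tfrac12\dot v^2+2|\bY|^2-2\ddot\chi/\chi\right)&=\kappa,\label{BPS1}\\
*\bF+D\bY+\left[(e^{2v}-1)D_\tau\bY+e^{2v}\dot v\,\bY\right]d\tau&=0.\label{BPS2}
\end{align}
Any solution of these gives a supersymmetric solution of the $N=5$ theory,
\begin{equation}
\begin{gathered}
ds^2=-\frac{dt^2}{\chi^4H}+H\left(d\tau^2+e^{2v}ds^2(\Sigma)\right),\qquad \bphi=\frac{\bY}{Y^0},\\
Y^0=\frac{\dot\chi}{\chi}-\frac{\dot v}{2},\qquad H=(Y^0)^2-|\bY|^2,
\end{gathered}\label{sol}
\end{equation}
on the region where $Y^0>|\bY|$.

If $\Phi$ depends only on $\rho$, we can choose $\chi$ so that $v=0$. Then
\begin{equation}
*\bF=-D\bY,\qquad \ddot\chi=\left(|\bY|^2-\tfrac\kappa2\right)\chi.\label{sep}
\end{equation}
The first equation is the Bogomolny equation on the fixed cylinder $\mathbb R\times\Sigma$. The whole gravitational back-reaction is contained in the second equation, which is linear.

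\section{Holographic RG flows}\label{flows}
\subsection{RG flows with Poincar\'e symmetry}\label{poincare}
In this subsection we keep all ten scalars, as functions of $r$, and set the vectors to zero. The metric is $ds^2=e^{2A(r)}dx^2_{1,2}+dr^2$, and a prime denotes $d/dr$.

Write $\phi=a+ib$ with $a,b\in\mathbb R^5$, and let $p,q\in\mathbb R^5$ be the conjugate radial momenta. The Yang--Mills equations require the $SO(5)$ current to vanish,
\begin{equation}
a\wedge p+b\wedge q=0.
\end{equation}
Either both terms are non-zero and define the same plane, or both are zero and each pair of vectors lies on a line. In both cases $a,b,p,q$ lie in one plane, so the initial data are fixed by an $SO(3)$ subgroup. By uniqueness for the radial equations, so is the whole solution. We may therefore set $\phi^{1,2,3}=0$ without loss of generality.

The scalar metric, the potential $V$ and the spectrum of $S\bar S$ are invariant under rotations of $(\phi^4,\phi^5)$ and under a common phase. These transformations bring any point to the slice
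\begin{equation}
(\phi^4,\phi^5)=\frac{(s_1,is_2)}{\sqrt{1+s_1^2+s_2^2}},\qquad s_1,s_2\in\mathbb R.\label{slice}
\end{equation}
The slice is the fixed set of the isometry $(\phi^4,\phi^5)\to(\phi_4,-\phi_5)$, and its inverse metric is $\delta_{ab}+s_as_b$. With $\tan\vartheta=s_2/s_1$, \eqref{S} gives
\[
S^{44}=S^{55}=e_1+\tfrac12(e_1-1)^2\sin^22\vartheta,\qquad S^{45}=-\tfrac i2(e_1-1)^2\sin2\vartheta\cos2\vartheta .
\]
Hence $S\bar S=\textrm{diag}(e_1^2,e_1^2,e_1^2,W^2,W^2)$, where
\begin{equation}
W^2=e_1^2+\tfrac14(e_1^2-1)^2\sin^22\vartheta=(1+s_1^2)(1+s_2^2).
\end{equation}
The isometry preserves $W$, so $\nabla W$ is tangent to the slice. The $SO(3)$ invariant potential of \cite{KM} becomes
\begin{equation}
V=-3-2(s_1^2+s_2^2)+s_1^2s_2^2=\|\nabla W\|^2-3W^2,
\end{equation}
where the norm is that of the scalar metric, $\|\phi'\|^2=\frac12P^i_rP_{ri}$.

Now suppose there is a Killing spinor. The commutator of two gravitino equations along the wall gives $(A'^2-S\bar S)\epsilon=0$. If $\epsilon$ has a component along $i=4,5$, then $A'^2=W^2$. If it has a component along $i=1,2,3$, then $A'^2=e_1^2$. In that case the spin-$\frac12$ variation $\delta\chi^{i45}\propto\textrm{Im}(\phi^4\phi_5)\epsilon^i$ forces $s_1s_2=0$ \cite{KM}, and again $A'^2=W^2$. We orient $r$ so that $A'=W$.

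The Einstein equations $A''=-\|\phi'\|^2$ and $3A'^2=\|\phi'\|^2-V$ now give
\[
\nabla W\cdot\phi'=-\|\phi'\|^2=-\|\nabla W\|^2 .
\]
It follows that $\phi'=-\nabla W$. The flow therefore stays on the slice, where
\begin{equation}
s_1'=-Ws_1\frac{1+2s_2^2}{1+s_2^2},\qquad s_2'=-Ws_2\frac{1+2s_1^2}{1+s_1^2}.\label{grad}
\end{equation}

Set $C_a=1+2s_a^2$ and define a coordinate $u$ by $u'/u=-C_1C_2/W$. Equations \eqref{grad} say that $2s_a\sqrt{1+s_a^2}=\alpha_au$ for constants $\alpha_a$. The remaining equation is $dA/d\ln u=-(1+C_1)(1+C_2)/(4C_1C_2)$. Using $dC_a/d\ln u=C_a-C_a^{-1}$, we obtain
\begin{equation}
\begin{gathered}
C_a=\sqrt{1+\alpha_a^2u^2},\qquad e^{4A}=\frac{(1+C_1)(1+C_2)(C_1+C_2)}{8u^4},\\
dr^2=\frac{(1+C_1)(1+C_2)}{4C_1^2C_2^2}\frac{du^2}{u^2}.
\end{gathered}\label{walls}
\end{equation}

Conversely, \eqref{grad} are the BPS equations of \cite{KM} at relative phase $\pi/2$, so these solutions are supersymmetric. The $SO(4)$ flow of \cite{KM} is $\alpha_2=0$, and its analytic $N=2$ flow is $\alpha_1=\alpha_2$. Integrals of the $SO(3)$ equations in other variables appear in \cite{KM,KS}.

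We conclude that, up to a constant $SO(5)$ rotation and a constant phase of $\phi$, \emph{every Poincar\'e invariant BPS flow is given by \eqref{walls}}. Unless $\alpha_1=\alpha_2=0$, the end $u\to\infty$ is at finite distance and $A'$ diverges there. A non-singular flow therefore needs more general fields.

\subsection{RG flows with non-abelian gauge fields}
We return to \eqref{BPS1}--\eqref{BPS2} with $ds^2(\Sigma)=dx^2+dy^2$ and all fields independent of $x$ and $y$. We can set $v=0$ and $\bA_\tau=0$, and then $A^0=0$. With $\bA=\bT_1dx+\bT_2dy$ and $\bY=\bT_3$, equations \eqref{sep} become
\begin{equation}
\dot\bT_1=-\bT_2\times\bT_3\quad\textrm{and cyclic},\qquad \ddot\chi=|\bT_3|^2\chi.\label{Nahm}
\end{equation}
The first three are Nahm's equations, whose solution for $SO(3)$ is standard \cite{MS}. A singular value decomposition of the initial data and a constant gauge rotation give
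\begin{equation}
\bT_i=\sum_jO_{ij}w_j\bn_j,\qquad \dot w_1=-w_2w_3\quad\textrm{and cyclic},
\end{equation}
with constant $O\in SO(3)$. The differences $w_i^2-w_j^2$ are constant, and we order $w_1^2\geq w_2^2\geq w_3^2$.

We look for flows that start at the $N=5$ vacuum and whose scalars stay bounded, meaning $\sup|\bphi|<1$. The last equation in \eqref{Nahm} is equivalent to
\begin{equation}
\dot Y^0=-H=-(1-|\bphi|^2)(Y^0)^2.\label{Ric}
\end{equation}
As $\bphi\to0$ in the UV, $Y^0$ diverges like $1/(\tau-\tau_0)$ at some finite $\tau_0$. The $w_i$ are regular there, since a pole would give $|\bphi|\to1$. Rescaling $t$, we may take
\begin{equation}
\chi(\tau_0)=0,\qquad \dot\chi(\tau_0)=1.\label{init}
\end{equation}

By \eqref{Ric}, $Y^0$ is positive and decreasing as long as $H>0$. If the $w_i$ have a pole at some $\tau>\tau_0$, then $|\bY|$ catches up with $Y^0$ before the pole, and $|\bphi|\to1$. Such a pole always occurs if $w_2^2>w_3^2$, because then $\dot w_3^2=(w_3^2+\beta_1)(w_3^2+\beta_2)$ with constants $\beta_1,\beta_2>0$.

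We may therefore take $w_2=w_3$, after flipping the signs of two of the $w_i$ if necessary. Then $\dot w_1=k^2-w_1^2$, where $k^2=w_1^2-w_2^2$. Up to a shift of $\tau$ and a common sign of $w_{2,3}$, the non-constant solutions that exist for all large $\tau$ are
\begin{equation}
w_1=k\coth k\tau,\qquad w_2=w_3=\frac{k}{\sinh k\tau},\qquad \tau\geq\tau_0>0.\label{w}
\end{equation}
This includes the limit $k=0$, in which $w_i=1/\tau$.

Both for \eqref{w} and for the constant solutions, $|\bY|^2=w_2^2+\mu^2$ with $\mu=k|O_{31}|$, and $w_2\to0$. Suppose that $\mu>0$ and that $H$ stays positive. Then $Y^0$ decreases to a limit, which by \eqref{Ric} must equal $\mu$. Again $|\bphi|\to1$.

Bounded scalars thus require $\mu=0$. The constant solutions then give $AdS_4$ with a flat connection. In the other cases, a rotation of the $(x,y)$ plane and a gauge rotation set $O=1$, so that
\begin{equation}
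\bA=w_1\bn_1dx+w_2\bn_2dy,\qquad \bY=w_2\bn_3.\label{diag}
\end{equation}
For these fields $H>0$ on all of $\tau>\tau_0$. Indeed, $Y^0-w_2$ is positive near $\tau_0$. At a first zero its derivative would be $-\dot w_2=w_1w_2>0$, which is impossible. We now give the solutions for $k=0$ and $k>0$.

\subsection{The flow to a Lifshitz fixed point}
For $k=0$ we have $\ddot\chi=\chi/\tau^2$. The solutions are $\tau^c$ and $\tau^{1-c}$, where
\begin{equation}
c=\tfrac12(1+\sqrt5),\qquad c^2=c+1.
\end{equation}
The choice $\chi=\tau^c$ gives $Y^0=c/\tau$ and $H=c/\tau^2$. After a rescaling of $t$, \eqref{sol} becomes
\begin{equation}
\begin{gathered}
ds^2=c\left(-\frac{dt^2}{\tau^{2\sqrt5}}+\frac{dx^2+dy^2+d\tau^2}{\tau^2}\right),\\
\bA=\frac{\bn_1dx+\bn_2dy}{\tau},\qquad \bphi=\frac{\bn_3}{c}.
\end{gathered}\label{Lif}
\end{equation}
All fields are invariant under $(t,x,y,\tau)\to(\lambda^{\sqrt5}t,\lambda x,\lambda y,\lambda\tau)$. They are also invariant under spatial rotations combined with gauge rotations about $\bn_3$. Thus \emph{\eqref{Lif} is a supersymmetric Lifshitz solution with $z=\sqrt5$}.

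With the boundary condition \eqref{init} and $\xi=(\tau_0/\tau)^{\sqrt5}\in(0,1)$, we find instead
\begin{equation}
\begin{gathered}
\chi=\frac{\tau_0}{\sqrt5}\left(\frac{\tau}{\tau_0}\right)^c(1-\xi),\qquad \bphi=\frac{1-\xi}{c+\xi/c}\,\bn_3,\\
H=\frac{(c^{-1}+c\,\xi)(c^2-c^{-2}\xi)}{\tau^2(1-\xi)^2},
\end{gathered}\label{Lifflow}
\end{equation}
with $\bA$ as in \eqref{Lif}. As $\tau\to\tau_0$, we have $\chi\simeq\tau-\tau_0$ and $H\simeq(\tau-\tau_0)^{-2}$, which is the $N=5$ vacuum. As $\tau\to\infty$, the solution approaches \eqref{Lif}. In between, $|\bphi|$ increases monotonically from $0$ to $1/c$.

The solution is smooth for $\tau>\tau_0$ and its curvature invariants are bounded. Like every Lifshitz metric with $z>1$, it has diverging tidal forces at $\tau=\infty$ \cite{KLM,CM}. It describes an RG flow from the $N=5$ SCFT to a non-relativistic fixed point, induced by a constant non-abelian background for the $SO(3)$ currents.

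\subsection{Flows that return to $AdS_4$}
For $k>0$, set $\zeta=\coth k\tau$. The equation $\ddot\chi=w_2^2\chi$ becomes
\begin{equation}
\frac{d}{d\zeta}\left[(1-\zeta^2)\frac{d\chi}{d\zeta}\right]+\chi=0,
\end{equation}
which is Legendre's equation of degree $\ell=1/c$. The Wronskian of $P_\ell$ and $Q_\ell$ is $(1-\zeta^2)^{-1}$, so the solution obeying \eqref{init} is
\begin{equation}
\chi=\frac1k\left[P_\ell(\zeta_0)Q_\ell(\zeta)-Q_\ell(\zeta_0)P_\ell(\zeta)\right],\qquad \zeta_0=\coth k\tau_0.\label{boom}
\end{equation}

As $\tau\to\infty$, we have $\zeta\to1$ and $\chi=P_\ell(\zeta_0)\tau+\textrm{const}+O(\tau e^{-2k\tau})$. Hence $H\simeq\tau^{-2}$, the scalars and field strengths decay exponentially, and
\begin{equation}
ds^2\simeq\frac{1}{\tau^2}\left(-\frac{dt^2}{P_\ell(\zeta_0)^4}+dx^2+dy^2+d\tau^2\right).
\end{equation}
The flow returns to the $N=5$ vacuum. The speed of light in the IR is $P_\ell(\zeta_0)^{-2}$ times its UV value.

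We conclude that \emph{the non-trivial solutions of \eqref{Nahm} that start at the $N=5$ vacuum and have bounded scalars are exactly \eqref{Lifflow} and \eqref{boom}}, up to symmetries. Any constant boundary gauge field with $\bA_x\times\bA_y\neq0$ can be rotated to the form \eqref{diag} with $w_1\geq w_2>0$, and these two numbers determine $k$ and $\tau_0$. Every such source therefore has a flow with bounded curvature. The IR geometry is Lifshitz precisely when the source is isotropic.

\subsection{Comment on the second-order equations}
These solutions can also be checked against \eqref{L} without using spinors. Take $\bA$ as in \eqref{diag}, $\bphi=\tanh\sigma\,\bn_3$ and
\[
ds^2=-e^{2U}dt^2+e^{2h_1}dx^2+e^{2h_2}dy^2+dr^2 .
\]
With $b=e^{-h_1-h_2}w_1w_2$, the reduced Lagrangian is $e^{U+h_1+h_2}(\mc T-\mc V)$, where
\begin{align}
\mc T&=U'(h_1'+h_2')+h_1'h_2'-\sigma'^2-e^{-2h_1}w_1'^2-e^{-2h_2}w_2'^2,\\
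\mc V&=\sinh^2\sigma\,(e^{-2h_1}w_1^2+e^{-2h_2}w_2^2)+b^2\cosh2\sigma-1-2\cosh^2\sigma.
\end{align}
Equating the canonical momenta to the gradient of $2e^U(e^{h_1+h_2}\cosh\sigma-w_1w_2\sinh\sigma)$ gives
\begin{equation}
\begin{gathered}
U'=\cosh\sigma+b\sinh\sigma,\qquad h_1'=h_2'=\cosh\sigma-b\sinh\sigma,\\
\sigma'=b\cosh\sigma-\sinh\sigma,\qquad w_{1,2}'=e^{\pm(h_1-h_2)}w_{2,1}\sinh\sigma.
\end{gathered}\label{HJ}
\end{equation}
Substitution shows that $\mc T+\mc V=0$ identically. This is the Hamilton--Jacobi equation, so \eqref{HJ} implies the reduced second-order equations and the Hamiltonian constraint. For $e^{2h_1}=e^{2h_2}=H$, $dr=-\sqrt H\,d\tau$ and $w_3=\sqrt H\sinh\sigma$, equations \eqref{HJ} reproduce \eqref{Nahm}.

\section{Supersymmetric $AdS_4$ black holes}\label{BH}
We now take $\Sigma$ to be a closed hyperbolic surface of genus $\mathfrak g\geq2$, so that $\kappa=-1$.

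\subsection{Solutions with $SO(2)$ twist}
The simplest solution of \eqref{sep} is
\begin{equation}
\bA=0,\qquad \bY=m\bn_3,\qquad \chi=\frac{\sinh\nu\tau}{\nu},\qquad \nu=\sqrt{m^2+\tfrac12},\label{bg}
\end{equation}
for constant $m$. Here $Y^0=\rho=\nu\coth\nu\tau$ and $\chi^{-2}=\rho^2-\nu^2$. With $H_0=\rho^2-m^2$, the fields are
\begin{equation}
ds^2=-\frac{(\rho^2-\nu^2)^2}{H_0}dt^2+\frac{H_0\,d\rho^2}{(\rho^2-\nu^2)^2}+H_0\,ds^2(\Sigma),\qquad \bphi=\frac m\rho\bn_3.\label{KMBH}
\end{equation}
This is the black hole with a running scalar of \cite{KM}, in coordinates of the type used in \cite{CK}. Its horizon is at $\rho=\nu$, or $\tau=\infty$, where $H_0=\frac12$.

The natural homogeneous way to add non-abelian fields is
\[
\bA=w(\tau)(\bn_1\theta^1+\bn_2\theta^2)-\omega\,\bn_3,\qquad \bY=Y(\tau)\bn_3 .
\]
This does not give a black hole. Equations \eqref{sep} imply $\dot Y=-(1+w^2)\leq-1$ and $\dot Y^0=\frac12-H<\frac12$, so $H$ reaches zero at finite $\tau$. We therefore allow the fields to vary along $\Sigma$.

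\subsection{Solutions with $SO(3)$ hair}
Fix $m\neq0$ and an integer $n\geq2$, which will be the order of differentiability at the horizon. Keep $\chi$ as in \eqref{bg}, write $\bY=m\bn_3+\bZ$, and regard $\Psi=(v,\bA,\bZ)$ as the unknown. Since $\ddot\chi/\chi=\nu^2$, the coefficients of \eqref{BPS1}--\eqref{BPS2} are independent of $\tau$. In particular, they are regular at the conformal boundary $\tau=0$. This is what makes the existence proof short.

We add the gauge condition $\textrm{div}\,\bA+m\bn_3\times\bZ=0$. The full system is then $\mc D\Psi+\mc Q(\Psi)=0$, with linear part
\begin{equation}
\mc D\Psi=\begin{pmatrix}\ddot v+\Delta v-2v+4m\,\bn_3\cdot\bZ\\ *d\bA+d\bZ-m\bn_3\times\bA+m\dot v\,\bn_3d\tau\\ \textrm{div}\,\bA+m\bn_3\times\bZ\end{pmatrix}.
\end{equation}
The remainder $\mc Q$ is a smooth function of $\Psi$, $\dot v$, $\ddot v$ and $\dot\bZ$ that vanishes to second order at zero.

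\subsubsection{The linear problem}
The principal part of $\mc D$ is block diagonal. It consists of the Laplacian on $v$ and the Dirac-type operator $(\bA,\bZ)\mapsto(*d\bA+d\bZ,\textrm{div}\,\bA)$. Thus $\mc D$ is elliptic in the sense of Douglis and Nirenberg, of order two in $v$ and order one in $(\bA,\bZ)$.

Let $\mc H^l_\delta$ be the space of fields on $\mathbb R\times\Sigma$ whose product with $e^{\delta\tau}$ has $l$ square integrable derivatives. A translation invariant elliptic system on such a cylinder is an isomorphism between the corresponding weighted spaces, for all $\delta$ outside a discrete subset of $\mathbb R$ \cite{LM}. We take $l=n+3$ and choose $\delta$ outside this set with
\begin{equation}
\delta>2\nu(n+2).\label{delta}
\end{equation}
Then $\mc D:\mc X\to\mc H^l_\delta$ has a bounded inverse, where $\mc X$ consists of the $\Psi$ with $v\in\mc H^{l+2}_\delta$ and $\bA,\bZ\in\mc H^{l+1}_\delta$.

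We also need solutions of $\mc D\Psi=0$ that decay as $\tau\to+\infty$. Choose any finite number $J$ of independent real eigenfunctions, $\Delta f_j=-\lambda_jf_j$, with $\lambda_j+m^2>\delta^2$. Infinitely many are available, and all have $\lambda_j>0$. For $\varepsilon\in\mathbb R^J$ set
\begin{equation}
f=\sum_{j=1}^J\varepsilon_j\,e^{-\sqrt{\lambda_j+m^2}\,\tau}f_j,\qquad \ddot f+\Delta f=m^2f,
\end{equation}
and define $\Psi_\varepsilon$ by
\begin{equation}
v=0,\qquad \bA=*d(f\,d\tau)\,\bn_1+mf\,d\tau\,\bn_2,\qquad \bZ=-\dot f\,\bn_1.
\end{equation}
The identity $*d*d(f\,d\tau)=d\dot f-(\ddot f+\Delta f)d\tau$ gives
\begin{equation}
*d\bA=(d\dot f-m^2f\,d\tau)\,\bn_1+m*d(f\,d\tau)\,\bn_2.\label{curl}
\end{equation}
Together with $\textrm{div}\,\bA=m\dot f\,\bn_2$, this shows that $\mc D\Psi_\varepsilon=0$. On the half-cylinder $\tau\geq-2$, the $\mc X$-norm of $\Psi_\varepsilon$ is $O(|\varepsilon|)$.

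\subsubsection{The nonlinear problem}
Let $\beta(\tau)$ be a smooth cutoff, equal to $0$ for $\tau\leq-2$ and to $1$ for $\tau\geq-1$. On $\tau\geq-2$ the weight $e^{\delta\tau}$ is bounded below. Since $l>3/2$, the space $\mc H^l_\delta$ on this half-cylinder is a Banach algebra. For small $\Psi_1,\Psi_2$ we therefore have
\begin{equation}
\|\beta\mc Q(\Psi_1)-\beta\mc Q(\Psi_2)\|_{\mc H^l_\delta}\leq C\left(\|\Psi_1\|+\|\Psi_2\|\right)\|\Psi_1-\Psi_2\|,
\end{equation}
where the norms on the right are $\mc X$-norms on $\tau\geq-2$. For small $\varepsilon$, the map
\begin{equation}
\Xi\mapsto-\mc D^{-1}\left[\beta\,\mc Q(\Psi_\varepsilon+\Xi)\right]
\end{equation}
is then a contraction of a ball of radius $O(|\varepsilon|^2)$ in $\mc X$. Its fixed point depends smoothly on $\varepsilon$, by the implicit function theorem.

The field $\Psi=\Psi_\varepsilon+\Xi$ solves \eqref{BPS1}--\eqref{BPS2} exactly on $\tau>-1$. It is smooth there by elliptic regularity. By Sobolev embedding,
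\begin{equation}
|\nabla^j\Psi|\leq C|\varepsilon|e^{-\delta\tau},\qquad j\leq n+2.\label{decay}
\end{equation}

\subsubsection{Properties of the solutions}
For small $\varepsilon$ and all $\tau>0$, we have $Y^0\geq\nu-C|\varepsilon|>|m|+C|\varepsilon|\geq|\bY|$. Hence \eqref{sol} is a smooth Lorentzian solution on the whole exterior region. As $\tau\to0$, the scalars vanish and $\tau^2ds^2$ extends smoothly to $-dt^2+d\tau^2+e^{2v}ds^2(\Sigma)$. The solution is therefore asymptotically locally $AdS_4$.

To examine the horizon, let $e^{-2U_0}=\chi^4H_0$ and introduce the ingoing time $t_+=t+\int e^{-2U_0}d\rho$ of \eqref{KMBH}. The metric is
\begin{equation}
ds^2=-e^{2U}dt_+^2+\frac{2H_0}{H}dt_+d\rho+e^{-2U_0}\left(\frac{H}{H_0}-\frac{H_0}{H}\right)d\rho^2+He^{2v}ds^2(\Sigma).
\end{equation}
Put $\varrho=\rho-\nu=2\nu/(e^{2\nu\tau}-1)$ and $p=\delta/2\nu$. By \eqref{decay}, $\Psi$ and $H-H_0$ are $O(\varrho^p)$, and each $\rho$ derivative lowers the power by one. Also $e^{-2U_0}=O(\varrho^{-2})$ and $d\tau/d\rho=O(\varrho^{-1})$.

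Every component of the metric, vectors and scalars thus differs from its value in \eqref{KMBH} by a term whose derivatives of order $j\leq n$ are $O(\varrho^{p-2-j})$. These all vanish at $\varrho=0$, because $p>n+2$ by \eqref{delta}. Continuing the fields by \eqref{KMBH} for $\rho\leq\nu$ gives a $C^n$ solution across the horizon. Its near-horizon geometry is $AdS_2\times\Sigma$, and its horizon area is $2\pi(\mathfrak g-1)$.

Finally, the hair is non-abelian. From \eqref{curl}, for $i=1,2$,
\begin{equation}
(*\bF)_\tau\times(*\bF)_i=-m\,\Delta f\,\epsilon_{ij}\pd_jf\;\bn_3+O(|\varepsilon|^3).
\end{equation}
If the leading term vanished identically, $f$ would be locally constant along $\Sigma$ wherever $\Delta f\neq0$. This would force $\Delta f\equiv0$ and hence $\varepsilon=0$. By compactness of the unit sphere in $\mathbb R^J$, the components of $\bF$ fail to commute somewhere for every small $\varepsilon\neq0$. They then generate all of $\mathfrak{so}(3)$.

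The parameters also cannot be gauged away. The invariant $|(*\bF)_\tau|^2=(\Delta f)^2+O(|\varepsilon|^3)$ has injective derivative with respect to $\varepsilon$ for small $\varepsilon\neq0$, since the analytic function $\Delta f$ is non-zero on a dense set.

We have proved the following. \emph{For every closed hyperbolic surface, every $m\neq0$ and all integers $n\geq2$ and $J\geq1$, the black hole \eqref{KMBH} lies in a $J$-parameter family of static BPS black holes that are asymptotically locally $AdS_4$ and $C^n$ across the horizon. All members have the same entropy, and all except \eqref{KMBH} itself carry irreducible $SO(3)$ gauge fields.}

\section{Conclusions and discussions}\label{concl}
We have extended the flows and black holes of \cite{KM} to non-abelian gauge fields. Without vectors, the BPS flows of the $N=5$ theory are exhausted by the singular family \eqref{walls}. With them, there is a supersymmetric Lifshitz fixed point with $z=\sqrt5$, an elementary flow to it from the $N=5$ vacuum, and a family of exact flows back to $AdS_4$. The black hole with a running scalar admits Yang--Mills hair with arbitrarily many parameters, at fixed entropy.

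The black hole result has three limitations. It is an existence theorem for small amplitude, and we have no closed form. The hair is accompanied by a deformed boundary metric and boundary gauge fields, so it does not show non-uniqueness at fixed sources. We have also not shown that the horizon can be $C^\infty$. Finite differentiability is typical of deformed extremal horizons in $AdS$ \cite{HKS}.

We have not classified Janus solutions. The argument at the start of section \ref{poincare} applies unchanged to $AdS_3$ slicings, so any such classification can be carried out in the $SO(3)$ invariant sector. Other open problems are to add electric charges and pseudoscalars to \eqref{BPS1}--\eqref{BPS2}, to write out the eleven-dimensional form of \eqref{Lif}, and to derive the exponent $\sqrt5$ in the dual Chern--Simons--matter theory.

\end{document}
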